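# SHARP MARCINKIEWICZ TYPE THEOREM FOR MULTILINEAR AND MAXIMAL FOURIER MULTIPLIERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grafakos and Kalton showed that a bilinear Marcinkiewicz symbol need not give a bounded operator. They proved that a doubly logarithmic decay of order $\theta$ in the ratio of the frequencies restores boundedness when $\theta>1$, and does not when $\theta<1/2$. We find the necessary and sufficient decay for every number $n$ of functions, on all products of Hardy spaces $H^{p_i}$, $0<p_i<\infty$, under a Hörmander type smoothness condition. The answer is a square Dini condition for $n=2$ and a uniform bound for $n\ge3$. In particular, the exact range is $\theta>1/2$ for $n=2$ and $\theta\ge(n-1)/2$ for $n\ge3$. The same square Dini condition closes the gap between the theorem of Grafakos–Honzík–Seeger and the counterexample of Christ–Grafakos–Honzík–Seeger on maximal Mihlin–Hörmander multipliers.

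## 1. Introduction and statement of main results

Let $\mathscr S_0(\mathbb R^d)$ be the space of Schwartz functions whose Fourier transforms have compact support in $\mathbb R^d\setminus\{0\}$. It is dense in the Hardy space $H^p(\mathbb R^d)$ for $0<p<\infty$, and $H^p=L^p$ for $p>1$. For $n\ge2$ and a bounded function $\mathbf m$ on $(\mathbb R^d)^n$, put

$$\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x):=\int_{(\mathbb R^d)^n}e^{2\pi i\langle x,\xi_1+\cdots+\xi_n\rangle}\,\mathbf m(\vec\xi)\prod_{i=1}^n\widehat{f_i}(\xi_i)\,d\vec\xi .$$

For a bounded function $\sigma$ on $\mathbb R^d$, write $\sigma(D)f=(\sigma\widehat f)^\vee$ and put

$$\mathscr M_\sigma f:=\sup_{t>0}|\sigma(tD)f|,\qquad \mathscr M^{\rm dy}_\sigma f:=\sup_{j\in\mathbb Z}|\sigma(2^{-j}D)f| .$$

For both kinds of operators, scale-invariant derivative bounds on the symbol are not enough for boundedness, and some decay across scales is needed. We determine exactly how much. Earlier results on the two problems are recalled in Subsections 1.1 and 1.2.

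Throughout, $\psi$ is a Schwartz function with $\operatorname{supp}\widehat\psi\subset\{1/2\le|\xi|\le2\}$ and $\sum_k\widehat\psi(2^{-k}\xi)=1$ for $\xi\ne0$. For $\vec s=(s_1,\dots,s_n)$ we use the product Sobolev norm

$$\|F\|_{L^2_{\vec s}}:=\Big(\int|F^\vee(\vec z)|^2\prod_{i=1}^n(1+|z_i|)^{2s_i}\,d\vec z\Big)^{1/2}.$$

When there is only one variable we write $L^2_s$.

### 1.1. The case of multilinear multipliers

The theorem of Coifman–Meyer [4] concerns symbols that gain a factor $(|\xi_1|+\dots+|\xi_n|)^{-1}$ with each derivative. The Marcinkiewicz condition only asks that a derivative in $\xi_i$ gain $|\xi_i|^{-1}$. It is the case $\theta=0$ of

$$\big|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_n}^{\alpha_n}\mathbf m(\vec\xi)\big|\le C_{\vec\alpha}\Big[\log\Big(2+\log\frac{\max_i|\xi_i|}{\min_i|\xi_i|}\Big)\Big]^{-\theta}\prod_{i=1}^n|\xi_i|^{-|\alpha_i|}\quad\text{for all }\vec\alpha. \tag{1.1}$$

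**Theorem A** ([9]). Let $n=2$, $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. If (1.1) holds with $\theta>1$, then $\mathrm T_{\mathbf m}$ maps $L^{p_1}\times L^{p_2}$ to $L^p$. For $0\le\theta<1/2$ there is a symbol satisfying (1.1) for which this fails.

The range $1/2\le\theta\le1$ is left undecided there. We know of no sharp result for $n\ge3$.

### 1.2. The case of maximal multipliers

Set

$$\omega_s(k):=\|\sigma(2^k\cdot)\widehat\psi\|_{L^2_s},\qquad k\in\mathbb Z,$$

and let $\omega_s^*(0)\ge\omega_s^*(1)\ge\cdots$ be the nonincreasing rearrangement of this sequence. Classical results such as those of Dappa–Trebels [5] use summability of a power of $\omega_s$. Christ et al. [3] showed that logarithmic decay suffices, and that some decay is needed. Grafakos–Honzík–Seeger [8] then improved the sufficient condition.

**Theorem B** ([3, 8]). Let $1<p<\infty$.

1. If $s$ is large enough and
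$$\omega_s^*(0)+\sum_{N\ge2}\frac{\omega^*_s(N)}{N\sqrt{\log N}}<\infty,\tag{1.2}$$
then $\mathscr M_\sigma$ is bounded on $L^p$.
2. If $v(N)\nearrow\infty$, there is a symbol with $\omega_s(k)\le C_s\,v(|k|)/\sqrt{\log(|k|+2)}$ for all $s$, such that $\mathscr M_\sigma$ is unbounded on $L^p$.

In terms of the sequence $2^{l/2}\omega_s^*(2^{2^l})$, part (1) requires membership in $\ell^1$, while part (2) shows that $\ell^\infty$ is needed. We shall see that the correct space is $\ell^2$.

To state our results, let $w:\{0,1,2,\dots\}\to[0,\infty)$ be nonincreasing, and define

$$[w]_2:=\Big(w(0)^2+\sum_{N\ge1}\frac{w(N)^2}N\Big)^{1/2},\qquad [w]_n:=\sup_{N\ge0}\,w(N)\big(\log(N+2)\big)^{\frac{n-1}2}\quad(n\ge3).$$

For $\vec k\in\mathbb Z^n$ put

$$\mathbf m_{\vec k}(\vec\xi):=\mathbf m(2^{k_1}\xi_1,\dots,2^{k_n}\xi_n)\prod_{i=1}^n\widehat\psi(\xi_i),\qquad \operatorname{osc}\vec k:=\max_ik_i-\min_ik_i .$$

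**Theorem 1.1.** *Let $n\ge2$ and let $w$ be nonincreasing.*

1. *Let $0<p_1,\dots,p_n<\infty$, $1/p=\sum_i1/p_i$ and $s_i>d/\min(p_i,2)$. Suppose that*
$$\|\mathbf m_{\vec k}\|_{L^2_{\vec s}}\le w(\operatorname{osc}\vec k)\qquad\text{for all }\vec k\in\mathbb Z^n.\tag{1.3}$$
*Then for $f_1,\dots,f_n\in\mathscr S_0$,*
$$\|\mathrm T_{\mathbf m}(f_1,\dots,f_n)\|_{L^p}\le C\,[w]_n\prod_{i=1}^n\|f_i\|_{H^{p_i}},$$
*where $C$ is independent of $\mathbf m$ and $w$.*
2. *If $[w]_n=\infty$, there is a symbol with $\|\mathbf m_{\vec k}\|_{L^2_{\vec s}}\le C_{\vec s}\,w(\operatorname{osc}\vec k)$ for all $\vec s$ and $\vec k$, such that $\mathrm T_{\mathbf m}:H^{p_1}\times\dots\times H^{p_n}\to L^p$ is unbounded for every choice of exponents as in (1).*

**Theorem 1.2.**

1. *Let $0<p<\infty$. If $s>d/\min(p,2)$, then*
$$\|\mathscr M^{\rm dy}_\sigma f\|_{L^p}\le C\,[\omega_s^*]_2\,\|f\|_{H^p},\qquad f\in\mathscr S_0 .$$
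*If $s>d/\min(p,2)+1/2$, the same estimate holds for $\mathscr M_\sigma$.*
2. *If $w$ is nonincreasing and $[w]_2=\infty$, there is a symbol with $\omega_s(k)\le C_s\,w(|k|)$ for all $s$ and $k$, such that $\mathscr M^{\rm dy}_\sigma:H^p\to L^p$ is unbounded for every $0<p<\infty$.*

**Remark 1.**

(1) The main inequality of [8] says that the supremum of $N$ Mihlin multipliers has norm $O(\sqrt{\log N})$; Honzík [11] treated bilinear multipliers. Inserting it in the argument of [9] would give sufficiency for $n=2$ under a condition like (1.2), and hence for $\theta>1/2$. To our knowledge, the square Dini condition, its necessity (including the failure at $\theta=1/2$), and the results for $n\ge3$ are new.

(2) The theorems are sharp with respect to the majorant $w$. They do not characterize individual symbols, and we make no claim that the Sobolev orders are optimal.

**Remark 2.** We use a pointwise estimate of Heo–Hong–Yang [10] for symbols depending on $x$. They bound each dyadic block pointwise, by the Cauchy–Schwarz inequality in the kernel variable. They then control the interaction of different scales with a single spatial derivative. No duality is used, so a single block tolerates arbitrary dependence on $x$.

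This suits our problems, since both operators are pseudo-differential operators with rough symbols. For $\mathscr M_\sigma$ the symbol is $\sigma(t(x)\xi)$, and for $\mathrm T_{\mathbf m}$ it is built from the remaining functions. We apply the Cauchy–Schwarz inequality to one kernel variable at a time. A single derivative also appears when we turn Littlewood–Paley sums into martingales.

The passage to martingales is due to Chang–Wilson–Wolff [2], and was brought to this subject in [8]. The new tool is Proposition 3.5. It keeps the subgaussian bound in pointwise form, in the spirit of the ratio inequalities of [7], so that different ranges of scales can be added in $\ell^2$. Our counterexample nests the sign-selection examples of [3, 9] along a tree.

## 2. Examples and applications

The first application completes Theorem A and extends it to all $n$.

**Corollary 2.1.** *Let $\theta\ge0$, $0<p_1,\dots,p_n<\infty$ and $1/p=\sum_i1/p_i$. Every symbol satisfying (1.1) gives a bounded operator $H^{p_1}\times\dots\times H^{p_n}\to L^p$ if and only if*

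$$\theta>\tfrac12\quad(n=2),\qquad\qquad\theta\ge\tfrac{n-1}2\quad(n\ge3).$$

*Proof.* Let $w(N)=(\log(N+2))^{-\theta}$. If $2^{k_i-1}\le|\xi_i|\le2^{k_i+1}$ for all $i$, then $\log_2(\max|\xi_i|/\min|\xi_i|)$ differs from $\operatorname{osc}\vec k$ by at most $2$. By the Sobolev embedding, (1.1) is therefore equivalent to having $\|\mathbf m_{\vec k}\|_{L^2_{\vec s}}\le C_{\vec s}\,w(\operatorname{osc}\vec k)$ for all $\vec s$. Finally, $[w]_n<\infty$ exactly in the stated range. □

**Example 1.** Take $w=\chi_{[0,N]}$ with $N$ large. Then (1.3) describes Marcinkiewicz symbols supported where all ratios $|\xi_i|/|\xi_j|$ are $O(2^N)$. Theorem 1.1 bounds their norms by $C(\log N)^{(n-1)/2}$. This growth is attained: use (7.6) below with the largest $L$ such that $\Lambda_L\le N$.

**Example 2.** Consider the symbols such that, for every $s$ and all large $|k|$,

$$\omega_s(k)\le C_s(\log|k|)^{-1/2}(\log\log|k|)^{-\gamma},$$

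with $\omega_s$ bounded. Theorem B gives boundedness of $\mathscr M_\sigma$ for $\gamma>1$ and counterexamples for $\gamma<0$. By Theorem 1.2, the exact condition is $\gamma>1/2$.

## 3. Preliminaries

**Notation 1.** Constants implicit in $\lesssim$ and $\sim$ depend only on $d$, $n$, $\psi$ and the exponents. The *spectrum* of a function is the support of its Fourier transform. Norms in Hilbert spaces are written $|\cdot|$. We set $\phi_k=2^{kd}\phi(2^k\cdot)$ and $\mathrm M_rg=(\mathrm M|g|^r)^{1/r}$, where $\mathrm M$ is the Hardy–Littlewood maximal operator. We fix a Schwartz function $\widetilde\psi$ with spectrum in $\{2^{-4}\le|\xi|\le2^4\}$, whose Fourier transform equals $1$ on $\{2^{-3}\le|\xi|\le2^3\}$.

Let $N_{-1}=0$, and for $l\ge0$ put

$$N_l:=2^{2^l},\qquad D_l:=\{N\in\mathbb Z:N_{l-1}\le N<N_l\},\qquad \overline w_l:=w(N_{l-1}).$$

Thus $w\le\overline w_l$ on $D_l$. Since $w$ is monotone and $\sum_{N\in D_l}1/N\sim2^l$ for $l\ge1$, we have

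$$[w]_2^2\sim\sum_{l\ge0}2^l\,\overline w_l^{\,2},\qquad [w]_n\sim\sup_{l\ge0}2^{l(n-1)/2}\,\overline w_l\quad(n\ge3).\tag{3.1}$$

**Lemma 3.1** ([6, 13]). *Let $0<p<\infty$.*

1. *If $0<r<\min(p,2)$, then $\|(\sum_k(\mathrm M_rg_k)^2)^{1/2}\|_{L^p}\lesssim\|(\sum_k|g_k|^2)^{1/2}\|_{L^p}$.*
2. *We have $\|(\sum_k|f*\widetilde\psi_k|^2)^{1/2}\|_{L^p}\lesssim\|f\|_{H^p}$.*
3. *If finitely many bounded functions $g_k$ have spectra in $\{2^{k-5}\le|\xi|\le2^{k+5}\}$, then*
$$\Big\|\sum_kg_k\Big\|_{L^p}\lesssim\Big\|\sum_kg_k\Big\|_{H^p}\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{L^p}.$$

We need the following well-known inequality for Hilbert space valued functions, so we recall its proof.

**Lemma 3.2.** *Let $a,r,C_0>0$. If $g$ is bounded, takes values in a Hilbert space, and has spectrum in $\{|\xi|\le C_02^k\}$, then*

$$\sup_y\frac{|g(x-y)|^r}{(1+2^k|y|)^{ar}}\le C\int\frac{|g(x-z)|^r}{(1+2^k|z|)^{ar}}\,2^{kd}\,dz,$$

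*with $C$ depending only on $d,a,r,C_0$.*

*Proof.* Put $G(y)=|g(x-y)|(1+2^k|y|)^{-a}$. We have $g=g*\phi_k$ for a fixed Schwartz function $\phi$, so

$$G(y)\le C\int G(z)\,(1+2^k|y-z|)^{-d-1}\,2^{kd}\,dz .$$

For $r\ge1$ apply Hölder's inequality. For $r<1$ use $G(z)\le\|G\|_\infty^{1-r}G(z)^r$ and the finiteness of $\|G\|_\infty$. □

The next lemma is the form in which we use the pointwise estimate of [10].

**Lemma 3.3.** *Let $0<p<\infty$, $s>d/\min(p,2)$ and $f\in\mathscr S_0$. Put $F_k=f*\widetilde\psi_k$ and*

$$B_k(x):=\Big(\int|F_k(x-2^{-k}z)|^2(1+|z|)^{-2s}dz\Big)^{1/2},\qquad S:=\Big(\sum_kB_k^2\Big)^{1/2}.$$

*Then*

$$B_k(x-y)\le(1+2^k|y|)^sB_k(x),\qquad\|S\|_{L^p}\lesssim\|f\|_{H^p}.\tag{3.2}$$

*Proof.* The first estimate follows from $1+|z|\le(1+|z-2^ky|)(1+2^k|y|)$.

For the second, choose $r<\min(p,2)$ with $sr>d$, and let $G(z)=|F_k(x-2^{-k}z)|(1+|z|)^{-s}$. Then $\|G\|_r\lesssim\mathrm M_rF_k(x)$, and Lemma 3.2 gives $\|G\|_\infty\lesssim\|G\|_r$. Hence $B_k(x)=\|G\|_2\lesssim\mathrm M_rF_k(x)$. Now apply Lemma 3.1(1) and (2). □

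By a *dyadic system* we mean a nested sequence $(\mathscr D_j)_{j\in\mathbb Z}$ of partitions of $\mathbb R^d$ into cubes of side $2^{-j}$.

**Lemma 3.4.** *Let $0<p<\infty$ and $R\ge1$. For $\tau$ in a finite set, let $(M_j^\tau)_{j\ge j_0}$ be Hilbert space valued martingales for a dyadic system, with $M^\tau_{j_0}=0$. Suppose that $|M^\tau_{j+1}-M_j^\tau|\le v_j^\tau$, where $v^\tau_j$ is constant on each cube of $\mathscr D_j$. Put $W_\tau=(\sum_j(v_j^\tau)^2)^{1/2}$. Then, with $A_0$ and $C$ depending only on $p$,*

$$\Big\|\sup_\tau\Big(\sup_j|M_j^\tau|-A_0\sqrt R\,W_\tau\Big)_+\Big\|_{L^p}\le C\,2^{-R}\Big\|\Big(\sum_\tau W_\tau^2\Big)^{1/2}\Big\|_{L^p}.$$

*Proof.* See Section 8. □

**Proposition 3.5.** *Let $a>0$, $0<p<\infty$ and $R\ge1$. Let $g_{\tau,k}$ be finitely many bounded functions with values in a Hilbert space, and with spectra in $\{2^{k-5}\le|\xi|\le2^{k+5}\}$. Suppose that*

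$$|g_{\tau,k}(x-y)|\le(1+2^k|y|)^a\,b_{\tau,k}(x)\qquad\text{for all }x,y,\tag{3.3}$$

*and put $V_\tau=(\sum_kb_{\tau,k}^2)^{1/2}$. Then there is a function $E\ge0$, independent of $\tau$, such that*

$$\Big|\sum_kg_{\tau,k}(x)\Big|\le A\sqrt R\,V_\tau(x)+E(x),\qquad\|E\|_{L^p}\le C\,2^{-R}\Big\|\Big(\sum_\tau V_\tau^2\Big)^{1/2}\Big\|_{L^p}.$$

*The constants $A$ and $C$ depend only on $d,a,p$.*

*Proof.* Fix $g=g_{\tau,k}$ and $b=b_{\tau,k}$. For $1\le\nu\le d$, choose a Schwartz function $\phi^\nu$ whose Fourier transform is $\xi_\nu/(2\pi i|\xi|^2)$ on $\{2^{-5}\le|\xi|\le2^5\}$. Put $h_\nu=2^{-k}g*\phi^\nu_k$. Then $g=\sum_\nu\partial_\nu h_\nu$, and (3.3) gives

$$|\partial^\alpha h_\nu(y)|\lesssim2^{k(|\alpha|-1)}b(x)\qquad\text{for }|\alpha|\le2,\quad|y-x|\le8\sqrt d\,2^{-k}.\tag{3.4}$$

Take $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. Then

$$g=\sum_{z\in\mathbb Z^d}g_z,\qquad g_z:=\sum_\nu\partial_\nu\big(\chi(2^k\cdot-z)\,h_\nu\big).$$

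Each $g_z$ has integral zero and is supported in a cube of side $2^{1-k}$.

For $e\in\{0,\frac13,\frac23\}^d$, consider the dyadic system

$$\mathscr D^e_j=\{2^{-j}([0,1)^d+z+(-1)^je):z\in\mathbb Z^d\},$$

with conditional expectations $\mathbb E^e_j$. The support of each $g_z$ lies in a cube of $\mathscr D^e_{k-3}$ for some $e$. Assign one such $e$ to each $z$, and collect terms to get $g=\sum_eg^e$.

By construction, $\mathbb E_j^eg^e=0$ for $j\le k-3$. If $j\ge k-3$ and $x\in Q\in\mathscr D_j^e$, then (3.4) gives $|\nabla g^e|\lesssim2^kb(x)$ on $Q$. Hence

$$\sup_Q|\mathbb E^e_{j+1}g^e-\mathbb E_j^eg^e|\lesssim2^{k-j}b(x).$$

Now let $M_j^{\tau,e}=\mathbb E_j^e\sum_kg^e_{\tau,k}$. Let $v_j^{\tau,e}(x)$ be the supremum of $|M^{\tau,e}_{j+1}-M_j^{\tau,e}|$ over the cube of $\mathscr D^e_j$ containing $x$. Then

$$v^{\tau,e}_j(x)\lesssim\sum_{k\le j+3}2^{k-j}b_{\tau,k}(x),$$

so $(\sum_j(v_j^{\tau,e})^2)^{1/2}\lesssim V_\tau$ by Young's inequality. By continuity, $M_j^{\tau,e}\to\sum_kg^e_{\tau,k}$ at every point. Apply Lemma 3.4 to each of the $3^d$ systems and add the results. □

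## 4. Proof of Theorem 1.1(1): reduction to a maximal estimate

We normalize $\|f_i\|_{H^{p_i}}=1$. Let $F_{i,k}$, $B_{i,k}$ and $S_i$ be the functions of Lemma 3.3 for $f_i$ and $s_i$. Thus $\|S_i\|_{L^{p_i}}\lesssim1$. With $K_{\vec k}=(\mathbf m_{\vec k})^\vee$ we have

$$\mathrm T_{\mathbf m}(f_1,\dots,f_n)(x)=\sum_{\vec k}\int K_{\vec k}(\vec z)\prod_{i=1}^nF_{i,k_i}(x-2^{-k_i}z_i)\,d\vec z .\tag{4.1}$$

Only finitely many terms are nonzero, and we replace $K_{\vec k}$ by $0$ in all the others. From now on we use only the bounds (1.3) on the individual kernels. We may therefore restrict the sum to any set of indices by putting $K_{\vec k}=0$ outside it.

Fix an integer $c$ with $n2^{4-c}\le2^{-5}$. After splitting (4.1) into a bounded number of sums and relabeling, we may assume that there is a set $J\subset\{1,\dots,n-1\}$ such that

$$k_1\ge\dots\ge k_n,\qquad k_i-k_{i+1}>c\iff i\in J .$$

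Put $J'=J\cup\{n\}$ and $i_*=\min J'$. The elements of $J'$ are the last indices of clusters of comparable frequencies.

Let $\mathscr H_0=\mathbb C$, and let

$$\mathscr H_i=L^2\Big((\mathbb R^d)^i,\ \prod_{\nu\le i}(1+|z_\nu|)^{2s_\nu}\,dz_1\cdots dz_i\Big).$$

For $\tau=(k_1,\dots,k_i)$, define an $\mathscr H_i$-valued function by

$$H_\tau(x)(z_1,\dots,z_i):=\sum_{k_{i+1},\dots,k_n}\int K_{\vec k}(\vec z)\prod_{\nu>i}F_{\nu,k_\nu}(x-2^{-k_\nu}z_\nu)\,dz_{i+1}\cdots dz_n .$$

For $i=n$ this is the constant $K_{\vec k}$, and for $i=0$ it is the sum that we must estimate. For $\tau\in\mathbb Z^{i-1}$ we have

$$H_\tau=\sum_kg_{\tau,k},\qquad g_{\tau,k}(x):=\int H_{(\tau,k)}(x)(\cdot,z)\,F_{i,k}(x-2^{-k}z)\,dz .$$

The Cauchy–Schwarz inequality in $z$ gives

$$|g_{\tau,k}(x)|\le|H_{(\tau,k)}(x)|\,B_{i,k}(x).\tag{4.2}$$

We record three elementary facts.

- **(a)** For $\tau\in\mathbb Z^i$ with $i\ge1$, the function $H_\tau$ is bounded and has spectrum in $\{|\xi|\le n2^{k_i+4}\}$.
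- **(b)** If $i\in J'$ and $\tau\in\mathbb Z^{i-1}$, then $g_{\tau,k}$ has spectrum in $\{2^{k-5}\le|\xi|\le2^{k+5}\}$. Indeed, the functions with index $\nu>i$ contribute a total frequency of size at most $n2^{k-c+4}\le2^{k-5}$.
- **(c)** Let $i-i'\ge2$ and $b_{\nu,k}\ge0$. Summing over the tuples $(k_{i'+1},\dots,k_i)$ whose consecutive differences lie in $[0,c]$, we have
$$\sum\prod_{i'<\nu\le i}b_{\nu,k_\nu}\lesssim\prod_{i'<\nu\le i}\Big(\sum_kb_{\nu,k}^2\Big)^{1/2}.$$
To see this, fix the differences, apply the Cauchy–Schwarz inequality to two factors, and bound the others by their suprema.

Define $q_i$ by $1/q_i=\sum_{\nu>i}1/p_\nu$, and put $H^*=\sup_{\tau\in\mathbb Z^{i_*}}|H_\tau|$. We claim that

$$\|H^*\|_{L^{q_{i_*}}}\lesssim[w]_n .\tag{4.3}$$

Let us see that this implies the theorem. If $i_*=1$, then (b), Lemma 3.1(3) and (4.2) give $\|H_\emptyset\|_{L^p}\lesssim\|S_1H^*\|_{L^p}$. If $i_*\ge2$, repeated use of (4.2), followed by (c), gives $|H_\emptyset|\lesssim S_1\cdots S_{i_*}H^*$. In both cases Hölder's inequality completes the proof.

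When $i_*=n$, estimate (4.3) is immediate from $H^*\le w(0)$. The case $i_*<n$ is treated in the next section.

## 5. Proof of Theorem 1.1(1): estimates for the term $H^*$ in (4.3)

Fix $\vec l=(l_{i_*+1},\dots,l_n)$ with $0\le l_{i_*+1}\le\dots\le l_n$, and write $l_*=l_{i_*+1}$. Let $H^{\vec l}_\tau$ be defined like $H_\tau$, keeping only the indices $\vec k$ with

$$k_1-k_\nu\in D_{l_\nu}\qquad\text{for all }\nu>i_* .$$

Then $H_\tau=\sum_{\vec l}H_\tau^{\vec l}$. The retained kernels satisfy $|K_{\vec k}|\le\overline w_{l_n}$ in $\mathscr H_n$, so we may assume that $\overline w_{l_n}>0$.

For $i\ge i_*$, $\tau=(k_1,\dots,k_i)$ and $\nu>i$, put

$$\beta_{\nu,\tau}:=\Big(\sum_{k\le k_i,\ k_1-k\in D_{l_\nu}}B_{\nu,k}^2\Big)^{1/2},\qquad \Pi_\tau:=\prod_{\nu>i}\beta_{\nu,\tau},\qquad\Gamma_i:=\overline w_{l_n}\prod_{\nu>i}2^{l_\nu/2}.$$

Note that $\beta_{\nu,\tau}\le S_\nu$, and that $\beta_{\nu,\tau}$ can only decrease when $\tau$ is extended by a smaller or equal scale. With $s=s_1+\dots+s_n$, estimate (3.2) gives

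$$\Pi_\tau(x-y)\le(1+2^{k_i}|y|)^s\,\Pi_\tau(x).\tag{5.1}$$

Set $a=s+2d/p+1$.

**Lemma 5.1.** *For each $i\in J'$ there is a function $E_i\ge0$ with $\|E_i\|_{L^{q_i}}\lesssim2^{-l_*}$, such that for all $\tau\in\mathbb Z^i$ and all $x,y$,*

$$|H^{\vec l}_\tau(x-y)|\lesssim(1+2^{k_i}|y|)^a\,\Gamma_i\,\big(\Pi_\tau(x)+E_i(x)\big).\tag{5.2}$$

*The implicit constants do not depend on $\vec l$.*

*Proof.* We omit the superscript $\vec l$ and use downward induction. For $i=n$ take $E_n=0$.

Assume (5.2) for some $i>i_*$, and let $i'$ be the preceding element of $J'$. We first show that for all $\tau\in\mathbb Z^{i'}$,

$$|H_\tau|\lesssim\Gamma_{i'}(\Pi_\tau+E')\qquad\text{with}\qquad\|E'\|_{L^{q_{i'}}}\lesssim2^{-l_*}.\tag{5.3}$$

*Case $i-i'\ge2$.* Apply (4.2) repeatedly, then (5.2) with $y=0$, and then (c). This gives

$$|H_\tau|\lesssim\Gamma_i\prod_{i'<\nu\le i}\beta_{\nu,\tau}\ \Big(\prod_{\nu>i}\beta_{\nu,\tau}+E_i\Big).$$

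Since $\Gamma_i\le\Gamma_{i'}$, we obtain (5.3) with $E'=S_{i'+1}\cdots S_iE_i$.

*Case $i-i'=1$.* By (b), the functions $g_{\tau,k}$ have the spectra required in Proposition 3.5. They vanish unless

$$k\le k_{i'}\le\dots\le k_1\qquad\text{and}\qquad k_1-k\in D_{l_i}.\tag{5.4}$$

By (4.2), (5.2) and (3.2), condition (3.3) holds with exponent $a+s_i$ and with

$$b_{\tau,k}=C\,\Gamma_i\,B_{i,k}\Big(\prod_{\nu>i}\beta_{\nu,\tau}+E_i\Big).$$

Here we put $b_{\tau,k}=0$ when $g_{\tau,k}$ vanishes identically. It follows that $V_\tau\lesssim\Gamma_i(\Pi_\tau+S_iE_i)$.

For fixed $k$, at most $N_{l_i}^{\,n}$ tuples $\tau$ satisfy (5.4). Therefore

$$\Big\|\Big(\sum_\tau V_\tau^2\Big)^{1/2}\Big\|_{L^{q_{i'}}}\lesssim\Gamma_iN_{l_i}^{n/2}\Big\|S_i\Big(\prod_{\nu>i}S_\nu+E_i\Big)\Big\|_{L^{q_{i'}}}\lesssim\Gamma_iN_{l_i}^{n/2}.$$

Apply Proposition 3.5 in $L^{q_{i'}}$ with $R=n2^{l_i}$. Then $2^{-R}=N_{l_i}^{-n}$ and $\sqrt R\,\Gamma_i\sim\Gamma_{i'}$, so

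$$|H_\tau|\lesssim\Gamma_{i'}(\Pi_\tau+S_iE_i)+E,\qquad\|E\|_{L^{q_{i'}}}\lesssim\Gamma_iN_{l_i}^{-n/2}\le\Gamma_{i'}2^{-l_*}.$$

This proves (5.3) with $E'=S_iE_i+E/\Gamma_{i'}$.

It remains to restore the translation by $y$. By (a), we may apply Lemma 3.2 to $H_\tau$ with $k=k_{i'}$ and $r=p/2$. Insert (5.3) and (5.1) in the resulting integral. Since $(a-s)r>d$, we obtain (5.2) for $i'$, with $E_{i'}=\mathrm M_rE'$. As $r<q_{i'}$, the maximal theorem gives the required bound on $E_{i'}$. □

We now sum over $\vec l$. Put

$$\beta_\nu(k_1,l):=\Big(\sum_{k:\ k_1-k\in D_l}B_{\nu,k}^2\Big)^{1/2}.$$

The sets $D_l$ are disjoint, so for every $k_1$,

$$\sum_l\beta_\nu(k_1,l)^2\le S_\nu^2.\tag{5.5}$$

Write $\Gamma^{\vec l}$ and $E^{\vec l}$ for $\Gamma_{i_*}$ and $E_{i_*}$. Lemma 5.1 with $y=0$ gives $H^*\lesssim\mathrm I+\mathrm{II}$, where

$$\mathrm I:=\sup_{k_1}\sum_{\vec l}\Gamma^{\vec l}\prod_{\nu>i_*}\beta_\nu(k_1,l_\nu),\qquad\mathrm{II}:=\sum_{\vec l}\Gamma^{\vec l}E^{\vec l}.$$

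We claim that

$$\mathrm I\lesssim[w]_n\prod_{\nu>i_*}S_\nu\qquad\text{and}\qquad\Gamma^{\vec l}\,2^{-l_*}\lesssim[w]_n\,2^{-l_n/2}.\tag{5.6}$$

We shall use that at most $(l_n+1)^n$ tuples $\vec l$ have a given last entry $l_n$.

*Case $n=2$.* Here $\Gamma^{\vec l}=2^{l_2/2}\overline w_{l_2}$ and $l_*=l_2$. Both estimates follow from (3.1), the first by the Cauchy–Schwarz inequality and (5.5).

*Case $n\ge3$, $i_*\ge2$.* The product defining $\Gamma^{\vec l}$ has at most $n-2$ factors. Hence (3.1) gives $\Gamma^{\vec l}\lesssim[w]_n2^{-l_n/2}$, and both estimates follow.

*Case $n\ge3$, $i_*=1$.* By (3.1),

$$\Gamma^{\vec l}\lesssim[w]_n\prod_{\nu=2}^{n-1}2^{-(l_n-l_\nu)/2}.$$

Since $l_*=l_2$, this implies the second estimate. For the first, bound $\beta_\nu$ by $S_\nu$ for $2<\nu<n$, and sum over the corresponding $l_\nu$. By Young's inequality and (5.5), the remaining sum satisfies

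$$\sum_{l_2\le l_n}2^{-(l_n-l_2)/2}\,\beta_2(k_1,l_2)\,\beta_n(k_1,l_n)\lesssim S_2S_n .$$

This proves (5.6). Hölder's inequality gives $\|\mathrm I\|_{L^{q_{i_*}}}\lesssim[w]_n$. With $\rho=\min(1,q_{i_*})$, we also have

$$\|\mathrm{II}\|_{L^{q_{i_*}}}^\rho\lesssim[w]_n^\rho\sum_{l\ge0}(l+1)^n2^{-\rho l/2}\lesssim[w]_n^\rho .$$

Thus (4.3) holds, and Theorem 1.1(1) is proved. □

## 6. Proof of Theorem 1.2(1)

Write $w=\omega_s^*$ and $\sigma_\kappa=\sigma(2^\kappa\cdot)\widehat\psi$. Assume that $[w]_2<\infty$ and $\|f\|_{H^p}=1$. By monotone convergence, we may restrict $j$ to a finite set in what follows.

For $\mathscr M_\sigma^{\rm dy}$, take $\mathscr H=\mathbb C$, $s'=s$ and $K_\kappa=\sigma_\kappa^\vee$.

For $\mathscr M_\sigma$, choose $\gamma\in(1/2,1)$ such that $s':=s-\gamma>d/\min(p,2)$. Let $\mathscr H$ be the Sobolev space $L^2_\gamma(\mathbb R)$, which embeds in $L^\infty(\mathbb R)$. Take $\eta\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$, and let $K_\kappa(z)\in\mathscr H$ be the function

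$$t\mapsto\eta(t)\,[\sigma_\kappa(t\,\cdot)]^\vee(z).$$

In both cases,

$$\int|K_\kappa(z)|^2(1+|z|)^{2s'}dz\lesssim\omega_s(\kappa)^2.\tag{6.1}$$

In the first case this is the definition of $\omega_s$. In the second, the map $u\mapsto\eta(t)\,(u\,\widehat{\widetilde\psi}\,)(t\xi)$ is bounded from $L^2_{s'+\gamma}$ to $L^2_\gamma(\mathbb R;L^2_{s'})$ for $\gamma=0$ and $\gamma=1$. Interpolation then gives (6.1).

Let $F_k$, $B_k$ and $S$ be as in Lemma 3.3 with order $s'$, and put

$$g_{j,k}(x):=\int K_{k-j}(z)\,F_k(x-2^{-k}z)\,dz .$$

The sum $\sum_kg_{j,k}(x)$ equals $\sigma(2^{-j}D)f(x)$ in the first case. In the second it is the function $t\mapsto\eta(t)\sigma(2^{-j}tD)f(x)$. It therefore suffices to estimate $\sup_j|\sum_kg_{j,k}|$. By (6.1) and (3.2),

$$|g_{j,k}(x-y)|\lesssim(1+2^k|y|)^{s'}\,\omega_s(k-j)\,B_k(x).$$

Since $w(N)\to0$, we can list the nonzero values of $\omega_s$ in nonincreasing order. Let $Z_l$ be the set of integers whose position in this list belongs to $D_l$. The sets $Z_l$ are disjoint, $\sharp Z_l\le N_l$, and $\omega_s\le\overline w_l$ on $Z_l$. Put

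$$\beta(j,l):=\Big(\sum_{k:\ k-j\in Z_l}B_k^2\Big)^{1/2}.$$

Then

$$\sum_l\beta(j,l)^2\le S^2,\qquad\sum_j\beta(j,l)^2\le N_lS^2 .$$

Proposition 3.5 with $\tau=j$ and $R=2^{l+1}$ gives

$$\Big|\sum_{k:\ k-j\in Z_l}g_{j,k}\Big|\lesssim2^{l/2}\,\overline w_l\,\beta(j,l)+E_l,\qquad\|E_l\|_{L^p}\lesssim w(0)N_l^{-1}.$$

Summing over $l$, and using the Cauchy–Schwarz inequality and (3.1), we get

$$\sup_j\Big|\sum_kg_{j,k}\Big|\lesssim[w]_2\,S+\sum_lE_l .$$

The right-hand side has $L^p$ norm $\lesssim[w]_2$. □

## 7. Proofs of Theorems 1.1(2) and 1.2(2)

### 7.1. Construction of the symbols

Let $\Lambda_0\ge10$ be an absolute integer constant, to be fixed below. For $l\ge1$ put

$$P_l:=N_l\Lambda_{l-1},\qquad\Lambda_l:=(2^l+1)P_l .$$

Since $\Lambda_l\le N_{l+1}\Lambda_{l-1}$, we have $\Lambda_l\le\Lambda_0N_{l+2}\le N_{l+c_0}$ for an absolute constant $c_0$. By (3.1), the hypothesis $[w]_n=\infty$ therefore implies

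$$\sum_l2^lw(\Lambda_l)^2=\infty\quad(n=2),\qquad\sup_l2^{l(n-1)/2}w(\Lambda_l)=\infty\quad(n\ge3).\tag{7.1}$$

For each $l$, fix a bijection $r\mapsto(\epsilon_i(r))_{0\le i<2^l}$ from $\{0,\dots,N_l-1\}$ onto $\{\pm1\}^{2^l}$. Every integer $N\in[P_l,\Lambda_l)$ has a unique representation

$$N=(2^l-i)P_l+r\Lambda_{l-1}+N',\qquad0\le i<2^l,\quad0\le r<N_l,\quad0\le N'<\Lambda_{l-1}.\tag{7.2}$$

We set $\epsilon(N)=\epsilon_i(r)$. This is unambiguous, because the intervals $[P_l,\Lambda_l)$ are disjoint.

Take $\zeta\in C_c^\infty(\{3/4<|\xi|<5/4\})$ equal to $1$ on $\{7/8\le|\xi|\le9/8\}$. Define

$$\mu_l(\xi):=\sum_{N\in\Lambda_0\mathbb Z\cap[P_l,\Lambda_l)}\epsilon(N)\,\zeta(2^N\xi),\qquad\sigma:=\sum_{l\ge1}w(\Lambda_l)\,\mu_l,$$

$$\mathbf m(\vec\xi):=\sum_{j\in\Lambda_0\mathbb Z}\zeta(2^{-j}\xi_1)\sum_{l\ge1}w(\Lambda_l)\prod_{\nu=2}^n\mu_l(2^{-j}\xi_\nu).$$

Each block $\mathbf m_{\vec k}$ involves at most one product of bumps. If that product has the coefficient $\pm w(\Lambda_l)$, then $\operatorname{osc}\vec k\le\Lambda_l-\Lambda_0+2\le\Lambda_l$. Hence $\|\mathbf m_{\vec k}\|_{L^2_{\vec s}}\le C_{\vec s}\,w(\operatorname{osc}\vec k)$. In the same way, $\omega_s(k)\le C_s\,w(|k|)$.

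### 7.2. A tree of scales

Fix $L\ge1$. We build a tree whose nodes $\mathfrak n$ have a *level* and a *base*. The root has level $L$ and base $\Lambda_0$. A node of level $l\ge1$ and base $u$ has

- the *scales* $k(\mathfrak n,i)=u+iP_l$, for $0\le i<2^l$;
- children $\mathfrak n_r$ of level $l-1$, with bases $u+2^lP_l+r\Lambda_{l-1}$, for $0\le r<N_l$.

All scales and bases of this node and its descendants are multiples of $\Lambda_0$ in $[u,u+\Lambda_l)$. Different nodes have different scales. Nodes of level $0$ are called *leaves*. They have different bases, and we identify each leaf with its base $j$.

To each node we attach a set $I_{\mathfrak n}\subset[0,1)$. For the root it is $[0,1)$, and

$$I_{\mathfrak n_r}:=\{t\in I_{\mathfrak n}:\ \operatorname{sgn}\sin(2\pi2^{k(\mathfrak n,i)}t)=\epsilon_i(r)\text{ for all }i\}.$$

Almost every $t$ lies in exactly one set of each level $l$. Call the corresponding node $\mathfrak n^l(t)$, and the corresponding leaf $j(t)$.

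Up to a null set, $I_{\mathfrak n}$ is a union of dyadic intervals of length $2^{-u}$, where $u$ is the base of $\mathfrak n$. Thus for every bounded $1$-periodic function $h$,

$$\int_{I_{\mathfrak n}}h(2^{k(\mathfrak n,i)}t)\,dt=|I_{\mathfrak n}|\int_0^1h .\tag{7.3}$$

Next we approximate these sets by trigonometric polynomials. Let $\chi_l^\pm$ be the Fejér mean, of degree at most $Q_l=2^{P_l-7}$, of the indicator function of $\{\pm\sin2\pi t>0\}$. Then $\chi_l^\pm\ge0$ and $\chi^+_l+\chi_l^-=1$. The distance in $L^1(0,1)$ from $\chi_l^\pm$ to that indicator function is $O(Q_l^{-1/2})$.

Put $\Phi=1$ at the root. For a node $\mathfrak n$ of level $l\ge1$, put

$$\Phi_{\mathfrak n_r}(t):=\Phi_{\mathfrak n}(t)\prod_{0\le i<2^l}\chi_l^{\epsilon_i(r)}(2^{k(\mathfrak n,i)}t).$$

The functions $\Phi_{\mathfrak n}$ of any given level are nonnegative and sum to $1$. By induction, $\Phi_{\mathfrak n}$ has degree at most $2^{u-5}$, because

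$$2^{u-5}+2Q_l\,2^{u+(2^l-1)P_l}\le2^{u+2^lP_l-5}.$$

Let $\delta_l(t)=1-\Phi_{\mathfrak n^l(t)}(t)$. The inequality $1-\prod a_i\le\sum(1-a_i)$ for $a_i\in[0,1]$, together with (7.3), gives

$$\int_0^1\delta_l\le C\sum_{l'>l}2^{l'}Q_{l'}^{-1/2}.$$

Since $P_l\ge2^l\Lambda_0$, we can fix $\Lambda_0$, independently of $L$, so that

$$\int_0^1\delta_l\le\frac{2^{-l}}{100}\qquad(0\le l\le L).\tag{7.4}$$

### 7.3. Test functions and lower bounds

Let $c_1,\dots,c_L\ge0$ satisfy $\sum_l2^lc_l^2=1$. If $k$ is a scale of a node $\mathfrak n$ of level $l$, put

$$U_k(t):=c_l\,\Phi_{\mathfrak n}(t)\sin(2\pi2^kt),$$

and put $U_k=0$ for all other $k$. Fix a Schwartz function $\varphi$ with spectrum in the unit ball and $|\varphi|\ge1$ on $[0,1]^d$. Write $t$ for the first coordinate of $x$. For signs $\varepsilon_j=\pm1$, define

$$f(x):=\varphi(x)\sum_kU_k(t),\qquad g(x):=\varphi(x)\sum_{\text{leaves }j}\varepsilon_j\,\Phi_j(t)\,e^{2\pi i2^jt}.$$

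The term with index $k$ has spectrum within distance $2^{k-4}$ of $\pm2^k(1,0,\dots,0)$, and likewise for $j$. Also $\sum_k|U_k|^2\le1$ and $\sum_j\Phi_j^2\le1$. By Lemma 3.1(3), the functions $f,g\in\mathscr S_0$ are bounded in every $H^p$, uniformly in $L$, $(c_l)$ and $(\varepsilon_j)$.

The location of the spectra also shows that, for every leaf $j$,

$$\mu_l(2^{-j}D)f=\varphi\,G_{l,j},\qquad G_{l,j}:=\sum_{k:\ P_l\le j-k<\Lambda_l}\epsilon(j-k)\,U_k .$$

In the same way,

$$\mathrm T_{\mathbf m}(g,f,\dots,f)=\varphi^n\sum_{\text{leaves }j}\varepsilon_j\,\Phi_j\,e^{2\pi i2^jt}\sum_lw(\Lambda_l)\,G_{l,j}^{\,n-1}.$$

The average of $|\sum_j\varepsilon_ja_j|^p$ over all signs is at least $\frac12\max_j|a_j|^p$. Hence for some choice of signs,

$$\|\mathrm T_{\mathbf m}(g,f,\dots,f)\|_{L^p}^p\ge\frac12\int_0^1\Big|(1-\delta_0(t))\sum_lw(\Lambda_l)\,G_{l,j(t)}(t)^{n-1}\Big|^p\,dt .\tag{7.5}$$

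The coefficients were chosen to match the signs along the branch of $t$. Indeed, let $k=k(\mathfrak n^l(t),i)$. Then $j(t)-k$ has the form (7.2), with this $i$ and with $r$ the index of the child $\mathfrak n^{l-1}(t)$. Therefore

$$\epsilon(j(t)-k)=\operatorname{sgn}\sin(2\pi2^kt).$$

Put

$$Y_l(t):=\sum_{0\le i<2^l}\big|\sin(2\pi2^{k(\mathfrak n^l(t),i)}t)\big| .$$

Then $0\le Y_l\le2^l$, and $\int_0^1Y_l=\frac2\pi2^l$ by (7.3). We shall use the following observation: if $0\le Y\le\Sigma$ on $[0,1)$ and $Y$ has mean $2\Sigma/\pi$, then $Y\ge\Sigma/4$ on a set of measure at least $1/2$.

*A single level.* Take $c_L=2^{-L/2}$ and $c_l=0$ for $l<L$. Only the scales of the root occur. Hence $G_{l,j}=0$ for $l\ne L$, and $G_{L,j(t)}(t)=2^{-L/2}Y_L(t)$. This is at least $2^{L/2}/4$ on a set of measure at least $1/2$. By (7.4), we have $\delta_0\le1/2$ outside a set of measure $1/50$. So (7.5) gives, for every $n\ge2$,

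$$\|\mathrm T_{\mathbf m}\|_{H^{p_1}\times\dots\times H^{p_n}\to L^p}\gtrsim2^{L(n-1)/2}\,w(\Lambda_L).\tag{7.6}$$

By (7.1), this proves Theorem 1.1(2) for $n\ge3$.

*All levels together.* Now assume that $[w]_2=\infty$, and take

$$\Sigma_L:=\Big(\sum_{l\le L}2^lw(\Lambda_l)^2\Big)^{1/2},\qquad c_l:=\frac{w(\Lambda_l)}{\Sigma_L}.$$

The nodes of level $l$ other than $\mathfrak n^l(t)$ contribute at most $c_l2^l\delta_l(t)$ to $\sum_k|U_k(t)|$. Replacing $\Phi_{\mathfrak n^l(t)}(t)$ by $1$ costs at most the same amount. Hence

$$\sum_lw(\Lambda_l)\,G_{l,j(t)}(t)\ge\sum_{l\le L}w(\Lambda_l)\,c_l\,Y_l(t)-2w(0)\sum_{1\le l\le L}c_l\,2^l\,\delta_l(t).$$

The first sum on the right lies between $0$ and $\Sigma_L$, and has mean $2\Sigma_L/\pi$. Since $c_l\le2^{-l/2}$, estimate (7.4) shows that the subtracted term has mean at most $w(0)/20$. Consequently, on a subset of $[0,1)$ of measure at least $2/5$,

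$$\sum_lw(\Lambda_l)\,G_{l,j(t)}(t)\ge\frac{\Sigma_L}4-w(0)\qquad\text{and}\qquad\delta_0(t)\le\frac12 .$$

By (7.1), $\Sigma_L\to\infty$ as $L\to\infty$. Inserting these bounds in (7.5) proves Theorem 1.1(2) for $n=2$.

Finally, for almost every $x\in[0,1)^d$,

$$\mathscr M_\sigma^{\rm dy}f(x)\ge\Big|\sum_lw(\Lambda_l)\,G_{l,j(t)}(t)\Big| .$$

The same lower bound therefore proves Theorem 1.2(2). □

## 8. Appendix

**Proof of Lemma 3.4.** We first consider one martingale $M$, with bounds $v_j$. Write $W=(\sum_jv_j^2)^{1/2}$ and $M^*=\sup_j|M_j|$.

*Step 1: a good-$\lambda$ inequality.* This is the inequality of [2] in Hilbert space form; compare Pinelis [12].

Let $h$ be a vector, and let $X$ be a random vector with mean zero and $|X|\le v$. Then

$$|h+X|^2\le|h|^2+v^2+2\operatorname{Re}\langle h,X\rangle .$$

The last term has mean zero and modulus at most $2|h|v$. For $\kappa>0$, the function $u\mapsto\cosh(\kappa\sqrt u)$ is convex and increasing on $[0,\infty)$. Hence

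$$\mathbb E\cosh(\kappa|h+X|)\le\frac{\cosh\kappa(|h|+v)+\cosh\kappa(|h|-v)}2\le\cosh(\kappa|h|)\,e^{\kappa^2v^2/2}.\tag{8.1}$$

Let $\lambda>0$ and $u\ge4$, and let $T$ be the first $j$ with $|M_j|>\lambda$. The set $\{M^*>\lambda\}$ is the disjoint union of the stopping cubes of $T$. On each of them, (8.1) shows that

$$\cosh(\kappa|M_j-M_T|)\,\exp\Big(-\frac{\kappa^2}2\sum_{T\le i<j}v_i^2\Big),\qquad j\ge T,$$

is a nonnegative supermartingale starting at $1$.

If $W\le\lambda$ and $M^*>u\lambda$, then $|M_T|\le2\lambda$, so $|M_j-M_T|>u\lambda/2$ for some $j>T$. The maximal inequality for supermartingales, with $\kappa=u/(2\lambda)$, gives

$$|\{M^*>u\lambda,\ W\le\lambda\}|\le2e^{-u^2/8}\,|\{M^*>\lambda\}| .\tag{8.2}$$

*Step 2: one martingale.* Put $q=p+2$ and $A_0=8\sqrt q$, and let $u_\nu=2^{\nu+2}\sqrt{qR}$ for $\nu\ge0$. Assume that $W\in L^q$. Where $W=0$ we have $M^*=0$. On the set $\{2^{i-1}<W\le2^i\}$, the inequality $M^*>A_0\sqrt R\,W$ implies $M^*>u_02^i$. Therefore, by (8.2),

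$$\begin{aligned}\int(M^*-A_0\sqrt R\,W)_+^q&\le\sum_{i\in\mathbb Z}\sum_{\nu\ge0}(2u_\nu2^i)^q\,|\{M^*>u_\nu2^i,\ W\le2^i\}|\\&\le C_q\,e^{-u_0^2/16}\sum_{i\in\mathbb Z}2^{iq}\,|\{M^*>2^i\}|\ \le\ C_q\,2^{-qR}\|M^*\|_{L^q}^q .\end{aligned}$$

Doob's inequality and Burkholder's square function inequality for Hilbert space valued martingales [1] give $\|M^*\|_{L^q}\le C_q\|W\|_{L^q}$. Thus

$$\|(M^*-A_0\sqrt R\,W)_+\|_{L^q}\le C_q\,2^{-R}\,\|W\|_{L^q}.\tag{8.3}$$

*Step 3: the family.* Let $E$ be the function on the left-hand side of the lemma, and let $\mathscr W=(\sum_\tau W_\tau^2)^{1/2}$. We may assume that $\mathscr W\in L^p$.

For $\lambda>0$, let $T$ be the first $j$ such that

$$\sum_\tau\sum_{i\le j}(v_i^\tau)^2>\lambda^2 .$$

This is a stopping time. The stopped martingales $M^\tau_{j\wedge T}$ satisfy our hypotheses with the bounds $v_j^\tau\chi_{\{j<T\}}$. The corresponding functions $\widetilde W_\tau$ obey

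$$\sum_\tau\widetilde W_\tau^{\,q}\le\Big(\sum_\tau\widetilde W_\tau^2\Big)^{q/2}\le\min(\mathscr W,\lambda)^q .$$

On $\{\mathscr W\le\lambda\}$ we have $T=\infty$, so the stopping changes nothing there. Apply Chebyshev's inequality and (8.3) to each stopped martingale, and sum over $\tau$. We obtain

$$|\{E>2^{-R}\lambda\}|\le|\{\mathscr W>\lambda\}|+C\lambda^{-q}\int\min(\mathscr W,\lambda)^q .$$

Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. Since $p<q$, this gives $\|E\|_{L^p}\le C2^{-R}\|\mathscr W\|_{L^p}$. □
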